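\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Leray}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm{i}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\lip}{lip}

\title{Universal anomalous dissipation for the\\ Navier--Stokes equations with a drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
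In every dimension $d\ge2$ we give an explicit, deterministic, divergence-free drift $V$, which lies in $L^1_tC^\alpha_x$ for all $\alpha<1$ and does not depend on the viscosity, for which
\[\partial_tu+(u+V)\cdot\nabla u+\nabla p=\nu\Delta u,\qquad \nabla\cdot u=0\]
dissipates energy anomalously from every nonzero mean-zero $L^2$ datum, along every choice of Leray--Hopf solutions. The drift can be chosen so that, on a prescribed ball of $L^2$ and for all $\nu>0$, viscosity removes all but a prescribed fraction of the energy in unit time. For the linear passive vector equation with pressure, the same holds for all data with a drift in $C^\infty_tC^\alpha_x$.
\end{abstract}

\section{Introduction}

We study the incompressible Navier--Stokes equations advected by a given divergence-free drift $V$,
\begin{equation}\label{eq:NS}
\begin{cases}
\partial_tu+(u+V)\cdot\nabla u+\nabla p=\nu\Delta u,\quad\nabla\cdot u=0&\text{in }(0,1)\times\T^d,\\
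u(0,\cdot)=u_0&\text{on }\T^d,
\end{cases}
\end{equation}
where $d\geq2$ and $\T^d=\R^d/(2\pi\Z)^d$ carries normalized Lebesgue measure. The drift does no work, so \eqref{eq:NS} has the energy balance of the unforced equations. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$, and $H$ for the space of real, mean-zero, divergence-free $L^2$ fields. The viscous dissipation on $[s,t]$ is
\[D_{s,t}(u):=2\nu\int_s^t\|\nabla u(r)\|^2\,dr.\]

\begin{definition}
Let $V\in L^1([0,1],L^\infty)$. A \emph{weak solution} of \eqref{eq:NS} is a weakly continuous $u:[0,1]\to H$ in $L^2_tH^1_x$, with $u(0)=u_0$, such that for all $s\le t$ and all smooth divergence-free $\varphi$,
\begin{equation}\label{eq:weak}
\langle u,\varphi\rangle\Big|_s^t=\int_s^t\Big(\langle u,\partial_t\varphi+(u+V)\cdot\nabla\varphi\rangle-\nu\langle\nabla u,\nabla\varphi\rangle\Big)\,dr.
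\end{equation}
It is a \emph{Leray--Hopf solution} if also $\|u(t)\|^2+D_{0,t}(u)\le\|u_0\|^2$ for all $t$.
\end{definition}

Galerkin approximation produces a Leray--Hopf solution for every $u_0\in H$ and $\nu>0$. Our main result is that one drift makes all of them dissipate anomalously.

\begin{theorem}\label{thm:NS}
Let $\eps\in(0,1)$ and $R\ge1$. There is a divergence-free $V$, belonging to $L^1([0,1],C^\alpha(\T^d))$ for every $\alpha\in(0,1)$ with norm independent of $R$, for which the following hold.
\begin{enumerate}
\item For every nonzero $u_0\in H$, every $t\in(0,1]$, and every family $(u^\nu)_{\nu>0}$ of Leray--Hopf solutions of \eqref{eq:NS} with datum $u_0$,
\begin{equation}\label{eq:all-data}
\liminf_{\nu\to0}\ \nu\int_0^t\|\nabla u^\nu\|^2\,ds>0.
\end{equation}
\item For every $\nu>0$ and every Leray--Hopf solution with $\|u_0\|\le R$,
\begin{equation}\label{eq:uniform}
2\nu\int_0^1\|\nabla u\|^2\,ds\ge(1-\eps)\|u_0\|^2,\qquad\text{and hence}\qquad\|u(1)\|^2\le\eps\|u_0\|^2.
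\end{equation}
\end{enumerate}
\end{theorem}

The proof of \eqref{eq:all-data} uses $V$ only near $t=0$. Cutting $V$ off after a short time therefore gives a drift with property \eqref{eq:all-data} and arbitrarily small $L^1_tC^\alpha_x$ norm.

Dropping the nonlinearity from \eqref{eq:NS} gives the Oseen, or passive vector, equation
\begin{equation}\label{eq:Oseen}
\partial_tv+V\cdot\nabla v+\nabla p=\nu\Delta v,\qquad\nabla\cdot v=0.
\end{equation}
For bounded $V$ it has a unique solution in $C_tH\cap L^2_tH^1_x$. Here the drift can be taken smooth in time.

\begin{theorem}\label{thm:Oseen}
For each $\eps\in(0,1)$ there is a divergence-free drift $V$, $1$-periodic in time and in $C^\infty(\R,C^\alpha(\T^d))$ for every $\alpha\in(0,1)$, such that the solutions of \eqref{eq:Oseen} satisfy
\[\|v(t)\|\le\eps^{\lfloor t\rfloor}\|v(0)\|\qquad\text{for all }\nu>0,\ v(0)\in H,\ t\ge0.\]
\end{theorem}

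If integrability of the drift is given up at the final time, all of the energy is lost, whatever the size of the datum. This is shown in Subsection~\ref{ss:cor}.

\begin{corollary}\label{cor:total}
There is a divergence-free $W$, in $L^1_{\rm loc}([0,1),C^\alpha(\T^d))$ for every $\alpha\in(0,1)$, with the following property. Let $\nu>0$ and let $u$ be any Leray--Hopf solution on $[0,1)$ with drift $W$ which satisfies $\|u(t)\|^2+D_{s,t}(u)\le\|u(s)\|^2$ for almost every $s$ and all $t\ge s$. Then $\|u(t)\|\to0$ as $t\to1$.
\end{corollary}

\subsection{Background}

The zeroth law of turbulence asserts that viscous dissipation stays bounded below as the viscosity tends to zero \cite{Frisch}. It is expected to hold without any special preparation of the initial state. A mathematical example should therefore ideally cover all data, all small viscosities and, since uniqueness is not available, all Leray--Hopf solutions.

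For passive scalars, examples covering all data are now known. Velocity fields present three further difficulties. The pressure removes the maximum principle and the representation by stochastic trajectories. The nonlinearity is not controlled by the energy, so a solution cannot be followed through a cascade. Finally, for $d\ge3$ only an energy inequality is known, so decay of $\|u\|$ gives no lower bound on the viscous dissipation.

\subsection{Previous work}

\subsubsection{Passive scalars}

Drivas, Elgindi, Iyer and Jeong \cite{DEIJ} obtained scalar anomalous dissipation with $L^1_tC^\alpha_x$ drifts made of ever finer shears. Armstrong and Vicol \cite{AV} treated all $H^1$ data, and Elgindi and Liss \cite{EL} treated all smooth data with a drift in $C^\infty_tC^\alpha_x$ for all $\alpha<1$. Hess-Childs and Rowan \cite{HCR1,HCR2} obtained total dissipation in the limit, uniformly in the datum. Recent refinements include \cite{BSW,LLT}.

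Scalar examples give $x_3$-independent solutions of the forced Navier--Stokes equations with anomalous dissipation; see Bru\`e and De Lellis \cite{BDL} and Cheskidov and Peng \cite{CP}. Those results concern special initial data.

\subsubsection{Advected velocity fields}

The closest result to Theorem~\ref{thm:NS} is due to Hofmanov\'a, Pappalettera, Zhu and Zhu \cite{HPZZ}. They consider \eqref{eq:NS} for $d=2,3$ with a random drift that is not in $L^1_tL^\infty_x$, and show that adapted Leray--Hopf solutions almost surely lose all their energy by time $1$. They point out three limitations. A fixed realization of the drift is not known to work for all data and viscosities. In three dimensions it is not known to work for all Leray--Hopf solutions. Also in three dimensions, no lower bound on the viscous dissipation is obtained.

Agresti \cite{Agresti} obtains anomalous dissipation from transport noise that depends on the viscosity. Regularization and enhanced dissipation by transport at fixed viscosity are studied in \cite{FL,FHLN,Luo}.

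Equation \eqref{eq:Oseen} is a standard model for the role of pressure in turbulence \cite{AAR}. Kumar \cite{Kumar} proved anomalous dissipation for it up to a logarithmic loss, using drifts that depend on the viscosity. Kumar and Weber \cite{KW} raise anomalous dissipation for this model, ideally for generic data, as an open question.

\subsection{Contributions}

Theorem~\ref{thm:NS} is free of the three limitations above, and its drift has the $L^1_tC^\alpha_x$ regularity of the scalar theory. Corollary~\ref{cor:total} recovers the total dissipation of \cite{HPZZ} with a single deterministic drift. Theorem~\ref{thm:Oseen} gives anomalous dissipation for the passive vector for all data, at a uniform rate.

The range $\alpha<1$ is optimal for \eqref{eq:Oseen}, and for \eqref{eq:NS} when $d=2$. In these cases $\frac{d}{dt}\|\nabla u\|^2\le2\|\nabla V\|_{L^\infty}\|\nabla u\|^2$, so a drift in $L^1_tW^{1,\infty}_x$ dissipates no $H^1$ datum anomalously.

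The proof uses several known devices. Cascades of shears that end in finite time appear in \cite{DEIJ,EL}. Running separate cascades for each scale, from the finest scale to the coarsest, is the technique by which \cite{HCR1} obtains uniformity in the datum. High-frequency transport is used as an eddy viscosity in \cite{FL}, and the duality between steering to zero and observability is classical in control theory. We add two ingredients. The first is a cascade of \emph{nearly parallel} shears, along which the effect of the pressure is summable. The second is a Lipschitz bound on the resulting linear evolution, which allows it to be used as a test function in \eqref{eq:weak}.

Our results do not address the case $V=0$, and the term $V\cdot\nabla u$ is not a prescribed body force. Unlike the drift of \cite{HPZZ}, ours is not built to solve a fluid equation. The drift in Theorem~\ref{thm:NS} is also unbounded in time, because it has to act faster than the nonlinearity.

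\subsection{Outline of contents}

Section~\ref{sec:def} defines the drifts, explains the argument and derives Corollary~\ref{cor:total}. Section~\ref{sec:cascade} treats a special class of high-frequency data. Section~\ref{sec:universal} passes to general data and proves both theorems. Appendix~\ref{app:estimates} contains the estimates for a single shear and the duality lemma. Appendix~\ref{app:reg} checks the regularity of the drifts.

\section{Definition of the drifts and proof outline}\label{sec:def}

Constants $C,c>0$ depend only on $d$. The \emph{spectrum} of $f$ is the support of $\hat f$. We write $\Pi_{<N}$ and $\Pi_{\ge N}$ for the sharp Fourier cutoffs, $\Leray$ for the Leray projection, and
\[\|f\|_A:=\sum_\xi|\hat f(\xi)|,\qquad [f]_\ell^2:=\sum_\xi\min\big(1,2^{-\ell}|\xi|\big)^2|\hat f(\xi)|^2\quad(\ell\geq0).\]
For $f\in H$, the quantity $[f]_\ell$ is nonincreasing in $\ell$, with $[f]_0=\|f\|$ and $[f]_\ell\ge2^{-\ell}\|f\|$.

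For nonzero $\zeta\in\R^d$, let $P_\zeta$ be the orthogonal projection of $\C^d$ onto $\zeta^\perp$. The norm of $P_\zeta-P_{\zeta'}$ is the sine of the angle between the two lines, so
\begin{equation}\label{eq:angle}
\|P_\zeta-P_{\zeta'}\|\le|\zeta-\zeta'|/|\zeta|.
\end{equation}
We fix an integer $J$, large in terms of $d$, such that
\[\gamma:=2^{-J/4}\le\eps/8.\]
Inequalities that hold for all large indices, with a threshold depending only on $d$, are used for indices at least $J$ without further comment.

\subsection{Heuristic argument}

A shear $b\cos(k\cdot x)$ with $b\perp k$ couples a frequency $\xi$ to the frequencies $\xi+nk$, with strength $\tau=b\cdot\xi$. For a scalar and large $\tau$, almost nothing remains at $\xi$. For a divergence-free field this fails, because the pressure holds back the component along $k$. However, the amplitude at $\xi$ is orthogonal to $\xi$, so that component is small when $k$ is nearly parallel to $\xi$. A sequence of shears whose wave vectors grow rapidly and converge in direction therefore carries a \emph{laminate}, meaning a field oscillating in that direction, to arbitrarily high frequency. Any positive viscosity eventually destroys it.

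A general field with frequencies of size $2^\ell$ is not a laminate. A fine shear of displacement about $2^{-\ell}$ converts a fixed fraction of it into one, and the cascade removes that fraction. Repetition removes almost the whole octave. We treat the octaves in the order $\ell=\ldots,2,1,0$.

Suppose now that $w$ solves the linear equation with $w(0)=u_0$ and $w(1)=0$. Testing \eqref{eq:NS} against $w$ gives
\[\|u_0\|^2=2\nu\int_0^1\langle\nabla u,\nabla w\rangle\,dt-\int_0^1\langle u,u\cdot\nabla w\rangle\,dt.\]
If $\int\|\nabla w\|_{L^\infty}\,dt$ is small, then $u$ must dissipate. Let $T$ be the time that a given cascade spends at frequency $K$. Smallness of this integral requires roughly $TK\ll1$, while viscosity acts once $\nu TK^2\gg1$. For every $\nu>0$ these conditions are compatible at large $K$.

\subsection{Constructing the cascade}

Set
\[K_i:=2^{i^4},\qquad B_i:=2^{i^2},\qquad\beta_i:=B_i^{-2},\qquad r_i:=3B_{i-1}K_{i-1}.\]
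For $i\ge J$ we have $r_i\le2^{-3i^3}K_i$. Let $\mathcal D:=\{e_1,e_2,e_1+e_2\}$. For $\eta\in\mathcal D$, let $\eta'$ be its rotation by a right angle in the $(x_1,x_2)$-plane, and put
\[k_i^\eta:=K_i(\eta+\beta_i\eta')\in\Z^d,\qquad b_i^\eta:=\frac{2^i(\eta'-\beta_i\eta)}{|\eta|^2K_{i-1}(\beta_{i-1}-\beta_i)}.\]
Then
\begin{equation}\label{eq:kb}
b_i^\eta\cdot k_i^\eta=0,\qquad b_i^\eta\cdot k_{i-1}^\eta=2^i,\qquad K_i\le|k_i^\eta|\le2K_i,\qquad|b_i^\eta|\le B_i^2/K_{i-1}.
\end{equation}
Our laminates are the fields with spectrum in
\[\mathcal C_i^\eta:=\big\{\xi\in\Z^d:|\xi-nk_i^\eta|\le r_i\text{ for some integer $n$ with }1\le|n|\le B_i\big\}.\]
Every $\xi\in\mathcal C_i^\eta$ satisfies $K_i/2\le|\xi|\le r_{i+1}$.

Fix a nonnegative $\chi\in C_c^\infty(0,1)$ of integral one. Let $m_J:=1$ and $m_i:=K_{i-2}$ for $i>J$.

\begin{definition}
A \emph{shear} with data $(k,b,\sigma)$ is the drift $\sigma^{-1}\chi(s/\sigma)\,b\cos(k\cdot x)$ for $0\le s\le\sigma$. A \emph{step} of index $i$ with data $(k,b,T)$ is a pause of length $T$, during which the drift vanishes, followed by the shear with data $(k,b,\sigma)$, where
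\begin{equation}\label{eq:sigma}
\sigma:=4^{-i}\Big(\frac{m_i}{B_iK_i}\Big)^2\,T\le T.
\end{equation}
\end{definition}

The choice \eqref{eq:sigma} ensures that viscosity is either strong in the pause or weak in the shear. If $|k|\le2K_i$, then
\begin{equation}\label{eq:dichotomy}
\nu Tm_i^2<i\quad\Longrightarrow\quad\nu\sigma(B_i|k|)^2\le4i\,4^{-i}.
\end{equation}

The two theorems use the same shears at different speeds. For $i\ge j\ge J$, define
\[T_{j,i}:=2^{-i}\quad\text{(slow schedule)},\qquad T_{j,i}:=\frac\gamma R\,2^{-2i^3}K_j^{-d/2-2}K_i^{-1}\quad\text{(fast schedule)}.\]
In both cases $T_{j,i}\le2^{-i}$, and for each fixed $j$,
\begin{equation}\label{eq:viscous}
\lim_{i\to\infty}T_{j,i}\,m_i^2/i=\infty.
\end{equation}

\begin{definition}
The \emph{cascade} of order $j$ in direction $\eta$ consists of the steps of index $i=j+1,j+2,\ldots$ with data $(k_i^\eta,b_i^\eta,T_{j,i})$, performed in that order.
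\end{definition}

\subsection{Constructing the universal drift}

For an integer $\ell\ge0$, let $j(\ell)$ be the least $j\ge J$ with $2^{\ell+1}\le K_{j-1}$. Minimality gives $2^\ell\ge m_{j(\ell)}$. Put $a_\ell:=2^{-\ell}/(32d)$.

\begin{definition}
Let $j=j(\ell)$. For each $\eta\in\mathcal D$, fix an orthonormal basis of the hyperplane of $\R^d$ orthogonal to $k_j^\eta$. For each vector $e$ of this basis, the corresponding \emph{block} is the step of index $j$ with data $(k_j^\eta,a_\ell e,T_{j,j})$, followed by the cascade of order $j$ in direction $\eta$. We call $j$ the order of the block. A \emph{round} consists of these $3(d-1)$ blocks in a fixed sequence. \emph{Stage} $\ell$ consists of $j^2$ identical rounds.
\end{definition}

At most $j^4$ stages have $j(\ell)=j$. Counting over all stages, there are therefore
\begin{equation}\label{eq:count}
\text{at most $j^7$ blocks of order $j$, and at most $i^8$ steps of index $i$.}
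\end{equation}
The total duration of all stages is at most $\sum_{i\ge J}2i^82^{-i}<1$.

\begin{definition}
Let $t_\ell$ be the total duration of the stages $\ell,\ell+1,\ldots$, so that $t_\ell\downarrow0$. The drift $V$ performs stage $\ell$ on $[t_{\ell+1},t_\ell]$ for each $\ell\geq0$, and vanishes on $[t_0,1]$.
\end{definition}

\begin{lemma}\label{lem:reg}
Let $\alpha\in(0,1)$. With the slow schedule, the $1$-periodic extension of $V$ lies in $C^\infty(\R,C^\alpha)$. With the fast schedule, $V\in L^1([0,1],C^\alpha)$ with norm independent of $R$, and for $j=j(\ell)$,
\begin{equation}\label{eq:early}
t_\ell\le K_j^{-d/2-3},\qquad\int_0^{t_\ell}\|V\|_{L^\infty}\,dt\le Cj^22^{-\ell}.
\end{equation}
\end{lemma}

\subsection{Sketch of the proofs}

We work with approximate solutions of \eqref{eq:Oseen}, from which unwanted frequencies may be discarded at a cost.

\begin{definition}
Fix $\nu>0$. A \emph{path} from $f$ to $f'$ on $[s,t]$ is an $H$-valued function $w$ which is smooth in time and space, up to the endpoints, on each interval of a finite partition of $[s,t]$. We set $w(s^-):=f$ and $w(t^+):=f'$. Its \emph{residual} is $g:=\partial_tw+\Leray(V\cdot\nabla w)-\nu\Delta w$, computed on each piece. Define
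\[\err(w):=\int_s^t\|g\|\,dr+\sum_{r\in[s,t]}\|w(r^+)-w(r^-)\|,\qquad\lip(w):=\int_s^t\|\nabla w\|_{L^\infty}\,dr.\]
The path has \emph{defect above $N$} if its residual and its jumps have spectrum in $\{|\xi|\ge N\}$.
\end{definition}

Both $\err$ and $\lip$ are subadditive under sums and concatenations. Sections~\ref{sec:cascade} and~\ref{sec:universal} construct paths for a cascade, then for a block, then for a sequence of stages. The outcome is the following.

\begin{proposition}\label{prop:path}
Let $0\le\ell\le L$, $j=j(\ell)$ and $\nu>0$. Let $f\in H$ have spectrum in $\{|\xi|<2^{L+1}\}$. For either schedule, there is a path $w$ on $[t_{L+1},t_\ell]$ from $f$ to some $f'$, with defect above $2^\ell$, such that:
\begin{enumerate}
\item $f'$ has spectrum in $\{|\xi|<2^\ell\}$, so that $f'=0$ if $\ell=0$;
\item $\err(w)\le2^{-j/4}[f]_\ell$;
\item with the fast schedule, $\lip(w)\le(\gamma/R)K_j^{-2}\|f\|$;
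\item $\|f'\|^2\le\|f\|^2-c[f]_\ell^2$ whenever $\nu\le\nu_\ell$, where $\nu_\ell>0$ does not depend on $L$ or $f$.
\end{enumerate}
\end{proposition}

The case $\ell=0$ gives Theorem~\ref{thm:Oseen} directly. Testing \eqref{eq:NS} against the same path gives the next estimate, which requires no energy inequality.

\begin{proposition}\label{prop:obs}
With the fast schedule, every weak solution of \eqref{eq:NS}, at any viscosity, with $\sup_t\|u(t)\|\le E\le R$ satisfies
\[\|u(0)\|\le(1+\gamma)D_{0,1}(u)^{1/2}+2\gamma E.\]
\end{proposition}

This yields \eqref{eq:uniform}. For data of arbitrary size we stop at a large $\ell$. The path then loses energy at least $c[u_0]_\ell^2$, and we show that all error terms are $o([u_0]_\ell^2)$.

\subsection{Proof of Corollary~\ref{cor:total}}\label{ss:cor}

\begin{proof}
Take $V$ with the fast schedule and $R=1$. For $n\ge1$, divide $I_n:=[1-2^{1-n},1-2^{-n}]$ into $2^{n^2+1}$ intervals of equal length $\lambda_n$. Let $W$ vanish on the odd-numbered intervals. On an even-numbered interval starting at $s'$, let $W(t):=\lambda_n^{-1}V((t-s')/\lambda_n)$.

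Fix $\nu$ and $u$, and suppose that $E_*:=\limsup_{t\to1}\|u(t)\|>0$. The odd-numbered intervals of $I_n$ have total length $2^{-n-1}$. One of them therefore contains a time $s$ from which the energy inequality holds and at which $\|\nabla u(s)\|^2\le2^{n+1}\|u_0\|^2/\nu$. Put $E:=\|u(s)\|\in[E_*,\|u_0\|]$ and $h:=\Pi_{<2^n}u(s)$. Then $\|u(s)-h\|\to0$ as $n\to\infty$. If $s'$ is the right endpoint of that interval, \eqref{eq:weak} gives
\[|\langle u(s')-u(s),h\rangle|\le\lambda_n\big(\|u_0\|^2\|\nabla h\|_{L^\infty}+\nu\|u_0\|\|\Delta h\|\big)\longrightarrow0.\]
Hence $\|u(s')\|\ge E/2$ for large $n$.

The function $t\mapsto\lambda_nu(s'+\lambda_nt)$ is a weak solution with drift $V$ and viscosity $\lambda_n\nu$. Its norm is at most $\lambda_nE$, which is at most $1$ for large $n$. Proposition~\ref{prop:obs} and $\gamma\le1/8$ give
\[\tfrac12E\le\tfrac98D_{s',s'+\lambda_n}(u)^{1/2}+\tfrac14E.\]
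So the dissipation on $I_n$ is at least $(2E_*/9)^2$ for all large $n$. This contradicts the energy inequality.
\end{proof}

\section{Dissipation of laminates}\label{sec:cascade}

The only facts we need about the linear equation concern one shear acting on one Fourier mode. They are proved in Appendix~\ref{app:estimates}.

\begin{lemma}\label{lem:shear}
Consider a shear with data $(k,b,\sigma)$, where $k\in\Z^d$ and $b\cdot k=0$. Let $\xi\in\Z^d$ with $0<|\xi|<|k|/2$, let $z\in\xi^\perp\subset\C^d$, and put $\tau:=b\cdot\xi$. For $\nu\ge0$, the solution of \eqref{eq:Oseen} starting from $ze^{\im\xi\cdot x}$ has the form $\sum_{n\in\Z}z_n(s)e^{\im(\xi+nk)\cdot x}$. Define $G^\nu(\xi):\xi^\perp\to\xi^\perp$ by $G^\nu(\xi)z:=z_0(\sigma)$.
\begin{enumerate}
\item[(a)] We have $\sum_n|z_n(s)|^2\le|z|^2$ and $|z_n(s)|\le|\tau|^{|n|}|z|/|n|!$.
\item[(b)] If $B\ge\max(1,6|\tau|)$, then $|z_n(s)|\le2^{-|n|}|z|$ for $|n|>B$, and
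\[\|G^\nu(\xi)-G^0(\xi)\|\le C\nu\sigma(B|k|)^2.\]
\item[(c)] If $\nu=0$, then $|z_0(\sigma)-z|\le\frac12\tau^2|z|$ and $|z_1(\sigma)|\ge\frac12|\tau|\big(|P_{\xi+k}z|-|\tau||z|\big)$.
\item[(d)] If $\tau\ne0$ and $\|P_{\xi+nk}-P_k\|\le\beta$ for all $n\in\Z$, then $\|G^0(\xi)\|\le C|\tau|^{-1/2}+\beta(1+2|\tau|)$.
\end{enumerate}
\end{lemma}

The frequencies $\xi+nk$ with $|\xi|<|k|/2$ and $n\in\Z$ are all distinct. Bounds for single modes can therefore be summed in $\ell^2$ over $\xi$. All the truncations below are symmetric under $(\xi,n)\mapsto(-\xi,-n)$, so they preserve real-valuedness.

\begin{proposition}\label{prop:cascade}
Let $j\ge J$ and $\nu>0$, and let $f\in H$ have spectrum in $\mathcal C_j^\eta$. On the time interval of the cascade of order $j$ in direction $\eta$, there is a path $w$ from $f$ to $0$, with defect above $K_j/2$, such that
\[\err(w)\le C2^{-j/2}\|f\|\]
and such that $\|\nabla w\|_{L^\infty}\le2^{i^3/2}K_i\|f\|_A$ during the step of index $i$.
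\end{proposition}

\begin{proof}
We omit the superscript $\eta$.

\emph{Step 1: one inviscid shear.} Let $i>j$ and $\xi\in\mathcal C_{i-1}$. Write $\xi=pk_{i-1}+\zeta$ with $1\le|p|\le B_{i-1}$ and $|\zeta|\le r_{i-1}$. Note that $|\xi|\le r_i<|k_i|/2$. By \eqref{eq:kb}, $|b_i\cdot\zeta|\le B_i^2r_{i-1}/K_{i-1}\le1$. Hence $\tau=b_i\cdot\xi=2^ip+b_i\cdot\zeta$ satisfies
\begin{equation}\label{eq:tau}
2^{i-1}\le|\tau|\le2^{i+1}B_{i-1}\le B_i/6.
\end{equation}
For $n\ne0$, \eqref{eq:angle} gives $\|P_{\xi+nk_i}-P_{k_i}\|\le r_i/K_i\le\beta_{i-1}$. For $n=0$ it gives
\[\|P_\xi-P_{k_i}\|\le\|P_\xi-P_{k_{i-1}}\|+\|P_{k_{i-1}}-P_{k_i}\|\le r_{i-1}/K_{i-1}+\beta_{i-1}\le2\beta_{i-1}.\]
By Lemma~\ref{lem:shear}(d), the shear in the step of index $i$ has
\begin{equation}\label{eq:leak}
\|G^0(\xi)\|\le C2^{-i/2}+2B_{i-1}^{-2}\big(1+2^{i+2}B_{i-1}\big)\le C2^{-i/2}.
\end{equation}

\emph{Step 2: the path.} By \eqref{eq:viscous}, there is a least $i_*>j$ with $\nu T_{j,i_*}m_{i_*}^2\ge i_*$. Put $f_j:=f$. For $j<i<i_*$, let $w$ solve \eqref{eq:Oseen} exactly during the step of index $i$, starting from $f_{i-1}$. At the end of the step, keep only the frequencies $\xi+nk_i$ with $\xi\in\mathcal C_{i-1}$ and $1\le|n|\le B_i$, and call the result $f_i$. It has spectrum in $\mathcal C_i$, and
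\begin{equation}\label{eq:fi}
\|f_i\|\le\|f_{i-1}\|,\qquad\|f_i\|_A\le2B_i\|f_{i-1}\|_A.
\end{equation}
In the step of index $i_*$, let $w$ solve the heat equation during the pause, and set $w=0$ from then on. The residual vanishes, and all discarded frequencies have size at least $K_j/2$.

\emph{Step 3: the error.} A pause multiplies each Fourier mode by a number in $(0,1]$. For $i<i_*$, \eqref{eq:dichotomy}, \eqref{eq:tau}, \eqref{eq:leak} and Lemma~\ref{lem:shear}(b) give $\|G^\nu(\xi)\|\le C2^{-i/2}$ on $\mathcal C_{i-1}$. So the discarded part with $n=0$ has norm at most $C2^{-i/2}\|f\|$. The part with $|n|>B_i$ has norm at most $C2^{-B_i}\|f\|$.

The spectrum of $f_{i_*-1}$ lies in $|\xi|\ge K_{i_*-1}/2\ge m_{i_*}$. The last jump therefore has norm at most $e^{-i_*}\|f\|$. Summing over $i$ bounds $\err(w)$.

\emph{Step 4: the gradient.} During the step of index $i\le i_*$, Lemma~\ref{lem:shear}(a,b) gives
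\[\|\nabla w\|_{L^\infty}\le\|f_{i-1}\|_A\,|k_i|\Big(\sum_{|n|\le B_i}(1+|n|)+\sum_{|n|>B_i}(1+|n|)2^{-|n|}\Big)\le CB_i^2K_i\|f_{i-1}\|_A.\]
By \eqref{eq:fi}, $\|f_{i-1}\|_A\le2^{i+i^3/3}\|f\|_A$. Since $CB_i^22^{i+i^3/3}\le2^{i^3/2}$, the proof is complete.
\end{proof}

\section{Universal dissipation}\label{sec:universal}

\subsection{Removing one octave at a time}

We first show that a block acts, up to a small error, as a Fourier multiplier. For a block of stage $\ell$, with $j=j(\ell)$, define
\[M^\nu(\xi):=e^{-\nu T_{j,j}|\xi|^2}G^\nu(\xi),\qquad0<|\xi|<2^{\ell+1},\]
where $G^\nu$ refers to the first shear of the block. Each $M^\nu(\xi)$ is a contraction of $\xi^\perp$. For this shear,
\begin{equation}\label{eq:smalltau}
|\tau|\le a_\ell|\xi|\le\frac1{16d}\min\big(1,2^{-\ell}|\xi|\big).
\end{equation}

\begin{proposition}\label{prop:block}
Let $f\in H$ have spectrum in $\{|\xi|<2^{\ell+1}\}$, and let $j=j(\ell)$. On the time interval of any block of stage $\ell$, there is a path $w$ from $f$ to $M^\nu f$, with defect above $2^\ell$, such that
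\[\err(w)\le C2^{-j/2}[f]_\ell,\qquad\lip(w)\le K_j^{d/2}\|f\|\sum_{i\ge j}2^{i^3}K_iT_{j,i}.\]
\end{proposition}

\begin{proof}
Solve \eqref{eq:Oseen} exactly during the first step. Split the result into its parts with $n=0$, with $1\le|n|\le B_j$, and with $|n|>B_j$. The first part is $M^\nu f$. The second, which we call $f^\sharp$, has spectrum in $\mathcal C_j^\eta$, because $2^{\ell+1}\le K_{j-1}\le r_j$. By Lemma~\ref{lem:shear}(a) and \eqref{eq:smalltau},
\[\|f^\sharp\|\le C[f]_\ell,\qquad\|f^\sharp\|_A\le C\|f\|_A,\]
and the third part has norm at most $C2^{-B_j}[f]_\ell$. We discard the third part.

During the cascade, let $w=w^\sharp+w^\flat$. Here $w^\sharp$ is the path from $f^\sharp$ to $0$ given by Proposition~\ref{prop:cascade}. For $w^\flat$ we would like to keep $M^\nu f$ unchanged, but this would leave a viscous residual at low frequency. We therefore let $w^\flat$ solve the heat equation, and from now on we \emph{include the corresponding heat factor in the multiplier}. That is, the final definition, used in the statement and below, is
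\begin{equation}\label{eq:M}
M^\nu(\xi):=e^{-\nu(T_{j,j}+S_j)|\xi|^2}G^\nu(\xi),
\end{equation}
where $S_j$ is the duration of a cascade of order $j$. Thus $w^\flat$ starts from the $n=0$ part and ends at $M^\nu f$.

The residual of $w^\flat$ is $\Leray(V\cdot\nabla w^\flat)$. Its frequencies have the form $\xi\pm k_i^\eta$ with $i>j$, so they have size at least $2^\ell$. Moreover $\|\nabla w^\flat\|\le\|\nabla f\|\le K_{j-1}[f]_\ell$. By \eqref{eq:kb},
\[\err(w^\flat)\le K_{j-1}[f]_\ell\sum_{i>j}B_i^2/K_{i-1}\le2^{-j}[f]_\ell.\]
This proves the bound on $\err(w)$.

In the first step, $\|\nabla w\|_{L^\infty}\le CK_j\|f\|_A$ by Lemma~\ref{lem:shear}(a). Afterwards $\|\nabla w^\flat\|_{L^\infty}\le K_{j-1}\|f\|_A$. Thus $\|\nabla w\|_{L^\infty}\le C2^{i^3/2}K_i\|f\|_A$ in the step of index $i$, for every $i\ge j$. That step lasts at most $2T_{j,i}$, and $\|f\|_A\le CK_j^{d/2}\|f\|$ by Cauchy--Schwarz. The constants are absorbed by the remaining factor $2^{i^3/2}$.
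\end{proof}

A single block does not damp every frequency and polarization, but a round does.

\begin{lemma}\label{lem:round}
Let $Q^\nu(\xi)$ be the ordered product of the multipliers \eqref{eq:M} over one round of stage $\ell$.
\begin{enumerate}
\item For all $\nu>0$ and $2^\ell\le|\xi|<2^{\ell+1}$, we have $\|Q^\nu(\xi)\|\le1-c$.
\item There is $\nu_\ell>0$ such that $\|Q^\nu(\xi)\|^2\le1-c\,4^{-\ell}|\xi|^2$ for $\nu\le\nu_\ell$ and $0<|\xi|<2^\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $j=j(\ell)$. We first prove the inviscid bound
\begin{equation}\label{eq:round0}
\|Q^0(\xi)\|^2\le1-c\,4^{-\ell}|\xi|^2,\qquad0<|\xi|<2^{\ell+1}.
\end{equation}
For a unit vector $y\in\C^d$, at most one $\eta\in\mathcal D$ has $|P_\eta y|<1/4$. Indeed, distinct directions in $\mathcal D$ make an angle of at least $\pi/4$. If $|P_\eta y|<1/4$, then any other direction $\tilde\eta$ has
\[|P_{\tilde\eta}y|\ge\sqrt{15/16}\,/\sqrt2-1/4>1/4.\]
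Given $\xi$ and a unit vector $z\in\xi^\perp$, we can therefore choose $\eta\in\mathcal D$ with both $|P_\eta z|\ge1/4$ and $|P_\eta\xi|\ge|\xi|/4$.

Put $k=k_j^\eta$. By \eqref{eq:angle}, both $P_k$ and $P_{\xi+k}$ are within $1/32$ of $P_\eta$. Hence $|P_k\xi|\ge|\xi|/8$, and one of the basis vectors $e$ satisfies $|e\cdot\xi|\ge|\xi|/(8\sqrt d)$. Consider the block given by $\eta$ and $e$. Its first shear has $|\tau|\ge c2^{-\ell}|\xi|$.

Let $\tilde z$ be the image of $z$ under the earlier blocks of the round. By Lemma~\ref{lem:shear}(c) and \eqref{eq:smalltau},
\[|\tilde z|\le1,\qquad|\tilde z-z|\le\frac{3d}{2(16d)^2}\le\frac1{32}.\]
So $|P_{\xi+k}\tilde z|\ge3/16$. By Lemma~\ref{lem:shear}(c), the chosen shear produces a coefficient of size at least $|\tau|/16$ at $\xi+k$. By part (a), the coefficient left at $\xi$ has squared norm at most $1-\tau^2/256$. The later blocks are contractions, so \eqref{eq:round0} follows.

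The second assertion follows from \eqref{eq:round0}, after halving $c$, because $Q^\nu(\xi)\to Q^0(\xi)$ as $\nu\to0$ and only finitely many $\xi$ are involved.

For the first assertion, note that $|\xi|\ge2^\ell\ge m_j$. If $\nu T_{j,j}m_j^2\ge j$, the heat factor alone gives $\|Q^\nu(\xi)\|\le e^{-j}$. Otherwise \eqref{eq:dichotomy} and Lemma~\ref{lem:shear}(b) give $\|G^\nu(\xi)-G^0(\xi)\|\le Cj4^{-j}$ for each block. The heat factors are scalars in $(0,1]$, so $\|Q^\nu(\xi)\|\le\|Q^0(\xi)\|+Cj4^{-j}$. We conclude by \eqref{eq:round0}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
We treat the stages $\ell'=L,L-1,\ldots,\ell$ in turn, and write $j'=j(\ell')$. The input to stage $\ell'$ has spectrum in $\{|\xi|<2^{\ell'+1}\}$. Concatenate the paths of Proposition~\ref{prop:block} over the blocks of the stage, and at its end discard all frequencies $|\xi|\ge2^{\ell'}$. This gives a path with defect above $2^\ell$ that satisfies item 1.

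The input to each block is obtained from $f$ by a Fourier multiplier of norm at most one. So its $L^2$ norm is at most $\|f\|$, and its $[\,\cdot\,]_{\ell'}$ norm is at most $[f]_\ell$. By Lemma~\ref{lem:round}, the part discarded at the end of stage $\ell'$ has norm at most $(1-c)^{j'^2}[f]_\ell\le2^{-j'}[f]_\ell$. Using \eqref{eq:count},
\[\err(w)\le C[f]_\ell\sum_{j'\ge j}j'^7\,2^{-j'/2}\le2^{-j/4}[f]_\ell.\]
With the fast schedule,
\[\lip(w)\le\frac\gamma R\|f\|\sum_{j'\ge j}j'^7K_{j'}^{-2}\sum_{i\ge j'}2^{-i^3}\le\frac\gamma RK_j^{-2}\|f\|.\]
Finally, $\hat f'(\xi)=0$ for $|\xi|\ge2^\ell$. For $|\xi|<2^\ell$ and $\nu\le\nu_\ell$, Lemma~\ref{lem:round} applied to one round of stage $\ell$ gives $|\hat f'(\xi)|^2\le(1-c4^{-\ell}|\xi|^2)|\hat f(\xi)|^2$. Summing over $\xi$ proves item 4.
\end{proof}

\subsection{Proofs of the theorems}

The following lemma, proved in Appendix~\ref{app:estimates}, compares paths with true solutions.

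\begin{lemma}\label{lem:duality}
Let $w$ be a path from $f$ to $f'$ on $[s,t]$, with defect above $N$.
\begin{enumerate}
\item If $V$ is bounded and $v$ solves \eqref{eq:Oseen}, then $\|v(t)-f'\|\le\|v(s)-f\|+\err(w)$.
\item If $u$ is a weak solution of \eqref{eq:NS} with $\|u\|\le E$ and $\|\Pi_{\ge N}u\|\le E'$ on $[s,t]$, then
\[|\langle u(t),f'\rangle-\langle u(s),f\rangle|\le\big(\|f\|+\err(w)\big)D_{s,t}(u)^{1/2}+E'\err(w)+E^2\lip(w).\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:Oseen}]
Use the slow schedule. Apply Proposition~\ref{prop:path} with $\ell=0$ and $f=\Pi_{<2^{L+1}}v(0)$. Since $j(0)=J$, Lemma~\ref{lem:duality} gives
\[\|v(1)\|\le\|v(t_0)\|\le\|v(t_{L+1})-f\|+\gamma\|v(0)\|.\]
The first term on the right tends to zero as $L\to\infty$. So $\|v(1)\|\le\eps\|v(0)\|$, and we iterate over the periods. The regularity of $V$ is given by Lemma~\ref{lem:reg}.
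\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obs}]
Apply Proposition~\ref{prop:path} with $\ell=0$ and $f=\Pi_{<2^{L+1}}u(0)$. Lemma~\ref{lem:duality}, with $E'=E$, gives
\[|\langle u(t_{L+1}),f\rangle|\le\|f\|\Big((1+\gamma)D_{0,1}(u)^{1/2}+\gamma E+\frac\gamma RE^2\Big).\]
By weak continuity, the left side tends to $\|u(0)\|^2$ as $L\to\infty$. The claim follows because $E\le R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NS}]
Use the fast schedule. The regularity of $V$ is given by Lemma~\ref{lem:reg}. If $\|u_0\|\le R$, Proposition~\ref{prop:obs} with $E=\|u_0\|$ gives
\[D_{0,1}(u)\ge\Big(\frac{1-2\gamma}{1+\gamma}\Big)^2\|u_0\|^2\ge(1-6\gamma)\|u_0\|^2.\]
Together with the energy inequality, this proves \eqref{eq:uniform}.

Now let $u_0\in H$ be any nonzero datum. Write $E:=\|u_0\|$, $\kappa:=[u_0]_\ell$ and $j:=j(\ell)$, where $\ell$ will be chosen large. Since $\kappa\ge2^{-\ell}E\ge E/K_{j-1}$,
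\begin{equation}\label{eq:cubic}
E^3K_j^{-2}\le E\,(K_{j-1}/K_j)^2\,\kappa^2=o(\kappa^2)\qquad\text{as }\ell\to\infty.
\end{equation}
Let $u$ be a Leray--Hopf solution with datum $u_0$ and viscosity $\nu\le\min(1,\nu_\ell)$.

\emph{Step 1: high frequencies are small up to time $t_\ell$.} Put $h:=\Pi_{<2^\ell}u_0$. Then
\[\|u_0-h\|\le\kappa,\qquad\|\nabla h\|\le2^\ell\kappa,\qquad\|\nabla h\|_{L^\infty}\le CK_j^{d/2+1}E.\]
Combine the energy inequality with \eqref{eq:weak} for $\varphi=h$. Since $\langle h,V\cdot\nabla h\rangle=0$, we obtain
\[\|u(s)-h\|^2\le\|u_0-h\|^2-2\int_0^s\Big(\langle u-h,V\cdot\nabla h\rangle+\langle u,u\cdot\nabla h\rangle+\nu\langle\nabla u,\nabla u-\nabla h\rangle\Big)\,dr.\]
Let $X:=\sup_{s\le t_\ell}\|u(s)-h\|$. Using \eqref{eq:early} and $-2\langle\nabla u,\nabla u-\nabla h\rangle\le\|\nabla h\|^2$, we find
\[X^2\le\kappa^2+Cj^2\kappa X+CE^3K_j^{-2}+\nu t_\ell4^\ell\kappa^2.\]
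The last term is at most $\kappa^2$. By \eqref{eq:cubic}, for $\ell$ large in terms of $E$,
\begin{equation}\label{eq:high}
\sup_{s\le t_\ell}\|\Pi_{\ge2^\ell}u(s)\|\le X\le Cj^2\kappa.
\end{equation}

\emph{Step 2: testing against the path.} Apply Proposition~\ref{prop:path} with $f=\Pi_{<2^{L+1}}u_0$ and $L\ge\ell$. By item 4,
\[\langle u(t_\ell),f'\rangle\le\tfrac12\big(E^2+\|f'\|^2\big)\le E^2-\tfrac c2[f]_\ell^2.\]
As $L\to\infty$, we have $\langle u(t_{L+1}),f\rangle\to E^2$ and $[f]_\ell\uparrow\kappa$. The defect of the path is above $2^\ell$, so Lemma~\ref{lem:duality} applies with $E'$ given by \eqref{eq:high}. In the limit it yields
\[\tfrac c2\kappa^2\le2E\,D_{0,t_\ell}(u)^{1/2}+Cj^22^{-j/4}\kappa^2+E^3K_j^{-2}.\]
By \eqref{eq:cubic}, we can fix $\ell$, depending on $E$ and $t$, so that $t_\ell\le t$ and the last two terms sum to at most $c\kappa^2/4$. Then
\[D_{0,t}(u)\ge\Big(\frac{c\kappa^2}{8E}\Big)^2>0\]
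for all $\nu\le\min(1,\nu_\ell)$ and all Leray--Hopf solutions with datum $u_0$. This proves \eqref{eq:all-data}.
\end{proof}

\appendix

\section{Shear and duality estimates}\label{app:estimates}

\begin{proof}[Proof of Lemma~\ref{lem:shear}]
On $\ell^2(\Z;\C^d)$, define
\[(\mathbf SZ)_n:=\tfrac12(z_{n-1}+z_{n+1}),\qquad(\mathbf PZ)_n:=P_{\xi+nk}z_n,\qquad(\mathbf DZ)_n:=|\xi+nk|^2z_n.\]
The operator $\mathbf A:=\mathbf{PSP}$ is self-adjoint, has norm at most one, and changes the index $n$ by $\pm1$. Since $b\cdot(\xi+nk)=\tau$ for all $n$, equation \eqref{eq:Oseen} becomes
\[Z'=-\nu\mathbf DZ-\im\tau\sigma^{-1}\chi(s/\sigma)\mathbf AZ,\qquad Z(0)=\delta_0\otimes z.\]
Its propagator is a contraction, which is the first claim in (a).

For the second claim, let $n\ne0$ and iterate Duhamel's formula $|n|$ times around the diagonal contraction semigroup $e^{-\nu s\mathbf D}$. The terms with fewer than $|n|$ factors of $\mathbf A$ vanish at index $n$. The remainder has norm at most $|\tau|^{|n|}|z|/|n|!$. This proves (a). It also shows that the solution is smooth.

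If $|n|>B\ge6|\tau|$, then $|\tau|^{|n|}/|n|!\le(e|\tau|/|n|)^{|n|}\le2^{-|n|}$. It follows that the inviscid solution $Z^0$ satisfies $\|\mathbf DZ^0(s)\|\le C(B|k|)^2|z|$. By Duhamel's formula, the viscous and inviscid solutions differ by at most $\nu\int_0^\sigma\|\mathbf DZ^0\|\,ds$. This proves (b).

For $\nu=0$ we have $Z(\sigma)=e^{-\im\tau\mathbf A}Z(0)$, and $\|e^{-\im\tau\mathbf A}-I+\im\tau\mathbf A\|\le\tau^2/2$. The vector $\mathbf AZ(0)$ has component $0$ at $n=0$ and component $\frac12P_{\xi+k}z$ at $n=1$. This proves (c).

For (d), let $\mathbf P'$ act as $P_k$ on every component, and put $\mathbf A':=\mathbf P'\mathbf S\mathbf P'$. Then $\|\mathbf A-\mathbf A'\|\le2\beta$, so $\|e^{-\im\tau\mathbf A}-e^{-\im\tau\mathbf A'}\|\le2\beta|\tau|$. The operators $\mathbf P'$ and $\mathbf S$ commute. Hence the component of $e^{-\im\tau\mathbf A'}Z(0)$ at $n=0$ is
\[\Big(\frac1{2\pi}\int_0^{2\pi}e^{-\im\tau\cos y}\,dy\Big)P_kz+(z-P_kz).\]
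The integral is $O(|\tau|^{-1/2})$ by stationary phase. Also $|z-P_kz|=|(P_\xi-P_k)z|\le\beta|z|$. This proves (d).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:duality}]
Let $g$ be the residual. On each smooth piece, $v-w$ solves \eqref{eq:Oseen} with force $-g$, so $\|v-w\|$ increases by at most $\int\|g\|$. At a jump it increases by at most the size of the jump. This proves the first claim.

The same argument applies to $(\|w(r)\|^2+D_{s,r}(w))^{1/2}$, whose square has derivative $2\langle g,w\rangle$ on each piece. It gives
\[D_{s,t}(w)^{1/2}\le\|f\|+\err(w).\]
Now use \eqref{eq:weak} with $\varphi=w$ on each piece, and add the jumps:
\[\langle u(t),f'\rangle-\langle u(s),f\rangle=\int_s^t\Big(\langle u,g\rangle+\langle u,u\cdot\nabla w\rangle-2\nu\langle\nabla u,\nabla w\rangle\Big)\,dr+\sum_r\langle u(r),w(r^+)-w(r^-)\rangle.\]
The residual and the jumps pair only with $\Pi_{\ge N}u$, so they contribute at most $E'\err(w)$. The nonlinear term contributes at most $E^2\lip(w)$. By Cauchy--Schwarz, the viscous term contributes at most $D_{s,t}(u)^{1/2}D_{s,t}(w)^{1/2}$.
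\end{proof}

\section{Regularity of the drifts}\label{app:reg}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Here $o(1)$ refers to $i\to\infty$. Every factor of size $2^{O(i^3)}$ is $K_i^{o(1)}$. This covers $B_i$, $K_i/K_{i-2}$ and $i^8$.

A step of index $i>J$ has $|b|\le B_i^2/K_{i-1}$ if it belongs to a cascade. If it is the first step of a block, then $|b|=a_\ell\le1/m_i$. In both cases
\[\|b\cos(k\cdot x)\|_{C^\alpha}\le K_i^{\alpha-1+o(1)}.\]
The left side equals the $L^1_tC^\alpha_x$ norm of the step, whatever its duration. By \eqref{eq:count}, these norms are summable. So $V\in L^1_tC^\alpha_x$, with a norm that does not depend on the schedule.

With the slow schedule, \eqref{eq:sigma} gives $\sigma^{-1}=K_i^{o(1)}$. For each fixed $m$, a step of index $i$ therefore has $C^m_tC^\alpha_x$ norm at most $K_i^{\alpha-1+o(1)}$. The sum over all steps converges absolutely in this norm. Each step is smooth and compactly supported in $(0,1)$, so the periodic extension lies in $C^\infty(\R,C^\alpha)$.

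With the fast schedule and $j=j(\ell)$,
\[t_\ell\le\sum_{j'\ge j}j'^7\sum_{i\ge j'}2T_{j',i}\le K_j^{-d/2-3}.\]
Finally, $j(\ell+n)\le j+n$ for $n\ge0$. Treating the first steps of the blocks and the cascades separately, we obtain
\[\int_0^{t_\ell}\|V\|_{L^\infty}\,dt\le\sum_{n\ge0}3d\,(j+n)^2a_{\ell+n}+\sum_{i>j}i^8\frac{B_i^2}{K_{i-1}}\le Cj^22^{-\ell}+\frac1{K_{j-1}}\le Cj^22^{-\ell}.\qedhere\]
\end{proof}

\end{document}
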